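\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\F{\mathbb F}
\numberwithin{equation}{section}
\begin{document}

\title{Roth's theorem in multiplicative groups\\ at the Weil threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

{\it We prove that a subset of positive relative density in a subgroup $G<\F_p^*$ contains three-term arithmetic progressions once $|G|>Cp^{3/4}(\log p)^{10}$. Apart from the logarithm, this is the whole range in which $G$ itself is known to contain one. The proof combines dilation invariance with the Szemer\'edi-Trotter theorem over $\F_p$, applied to sets of frequencies. We also construct large progression-free subgroups of extension fields. They show that, for general finite fields and long progressions, the exponent given by Weil's theorem is asymptotically the true one.}

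\bigskip

\noindent{\bf\large Introduction.}

By an $(r+1)$-progression we mean a sequence $a,a+b,\ldots,a+rb$, and we call it non-trivial if $b\neq0$. Our main theorem concerns the case $r=2$ in a field of prime order.

\medskip

\noindent{\bf Theorem 1.} {\it For every $\delta>0$ there are $C(\delta),c(\delta)>0$ with this property. If $p$ is a prime and $G<\F_p^*$ satisfies
\be\label{main}
|G|>C(\delta)\,p^{\frac34}(\log p)^{10},
\ee
then every $A\subset G$ with $|A|\ge\delta|G|$ contains at least $c(\delta)|G|^3/p$ non-trivial $3$-progressions.}

\medskip

Two results of Chang \cite{C} are the starting point. She deduced from Weil's theorem that $G$ itself contains $\gg_r(|G|/p)^rp|G|$ non-trivial $(r+1)$-progressions when
\be\label{weil}
|G|>C_r\,p^{1-\frac1{2r}}.
\ee
Using the relative Szemer\'edi theorem \cite{GT}, \cite{CFZ}, she then found $r$-progressions in all dense subsets of $G$, in the much shorter range $|G|>p^{1-1/(r2^{r+1})}$. Theorem 1 closes the gap between these two exponents for three terms. As far as we know, the exponent $\frac34$ has not been lowered for all primes even when $A=G$. (See \cite{AB}, \cite{C}.)

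The best earlier exponent we know of for dense subsets is $\frac56$. It comes from a theorem of Kohayakawa, R\"odl, Schacht and Skokan \cite{KRSS}: Roth's theorem holds relative to a set of density $\rho$ in an abelian group of odd order $N$, provided all non-trivial character sums over the set are at most $c(\delta)\rho^3N$. By Parseval's identity this hypothesis forces $\rho\gg N^{-1/5}$, so even optimal bounds for Gauss sums would give only the exponent $\frac45$ in this way. H\`an \cite{H} recently showed that, for general sets, the hypothesis cannot be weakened in the counting form of the theorem. To go further we use the group structure of $G$, through the following estimate. For a function $f$ on a coset $H$ of $G$, write
$$
\|f\|^2=\frac1{|G|}\sum_{x\in H}|f(x)|^2,\qquad
\hat f(\xi)=\frac1{|G|}\sum_{x\in H}f(x)e^{-2\pi i\xi x/p}.
$$

\medskip

\noindent{\bf Proposition 2.} {\it Let $p$ be an odd prime and $G<\F_p^*$ with $|G|\ge p^{3/4}\log p$. For $i=1,2,3$, let $f_i$ be a function on a coset $H_i$ of $G$ with $\|f_i\|\le1$. Then for every $\Gamma\subset\F_p$ with $|\Gamma|\le|G|^{1/2}$,
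\be\label{tri}
\bigg|\sum_{\xi\notin\Gamma}\hat f_1(\xi)\hat f_2(\xi)\hat f_3(\xi)\bigg|^3
\ll\max_{\xi\notin\Gamma}|\hat f_1(\xi)|+\frac{p^{3/4}(\log p)^{10}}{|G|}.
\ee}

\medskip

The usual way to such a bound, as in \cite{Gr}, is a restriction estimate for $\sum|\hat f_i|^3$. We do not prove one. Instead we split each $f_i$ into pieces. When the third moments of the pieces are small, H\"older's inequality applies. When they are large, duality extends the pieces to trigonometric polynomials on $\F_p$ with small coefficients. An average over dilations by $G$ then leads to a count of collinear triples of frequencies, to which we apply the incidence theorem of Lewko \cite{L}.

\smallskip

Chang also asked how large a subgroup without progressions can be. She expected that the exponent needed for $(r+1)$-progressions tends to $1$ with $r$, and obtained examples in prime fields with exponent tending to $\frac12$. Her proof of \eqref{weil} works in any finite field of characteristic $p>r$. In that generality we can nearly match it.

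\medskip

\noindent{\bf Theorem 3.} {\it Let $r\ge2$, let $r'$ be the largest odd divisor of $r$, and let $p>r$ be a prime. For infinitely many powers $q$ of $p$ there is a subgroup $G<\F_q^*$ with no non-trivial $(r+1)$-progression and
\be\label{free}
|G|\gg_{p,r}\frac{q^{1-\frac1{2r-r'}}}{\log q}.
\ee}

\medskip

Thus, if $1-\epsilon_r$ is the critical exponent for $(r+1)$-progressions over the finite fields of characteristic $p$, then
$$
\frac1{2r}\le\epsilon_r\le\frac1{2r-1}\qquad\text{when $r$ is a power of $2$},
$$
and $\epsilon_r\sim\frac1{2r}$ as $r\to\infty$ through all integers (Remark 4.2). A random model of $G$ would predict $\epsilon_r=\frac1r$.

Two of the questions raised by \cite{C} remain open. Theorem 3 depends on subfields and does not improve the exponent $\frac12$ in prime fields. Also, our proof of Theorem 1 does not extend to four or more terms.

\medskip

\noindent{\bf\large Notations.}
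The constants implied by $\ll$ and $O(\cdot)$ are absolute unless a subscript says otherwise. We put $e_p(x)=e^{2\pi ix/p}$ and write $\mathbb I_A$ for the indicator function of $A$. In \S1--\S3,
$$
d=|G|,\qquad\sigma=\frac{p^{3/4}}d,\qquad L=\log p,
$$
and we assume $p\ge3$ and $\sigma L\le1$. Functions on a coset $H$ carry the inner product $\langle f,h\rangle=\frac1d\sum_{x\in H}f(x)\overline{h(x)}$. For $f_i$ defined on $H_i$ we set
\be\label{Lambda}
\Lambda(f_1,f_2,f_3)=\frac p{d^3}\sum_{\substack{x_i\in H_i\\x_1+x_2+x_3=0}}f_1(x_1)f_2(x_2)f_3(x_3)
=\sum_{\xi\in\F_p}\hat f_1(\xi)\hat f_2(\xi)\hat f_3(\xi).
\ee

\section{Trigonometric polynomials on multiplicative groups.}

The aim of this section is to bound $\Lambda$ on trigonometric polynomials with small coefficients (Lemma 1.3).

\smallskip

Let $H$ be a coset of $G$ and $\mu_H=\widehat{\mathbb I_H}$. Then $\mu_H(0)=1$, and the classical bound for Gauss sums gives $|\mu_H(\xi)|\le\sqrt p/d$ for $\xi\ne0$. Since $\sum_\xi|\mu_H(\xi)|^2=p/d$, we get
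\be\label{mu3}
\sum_{\xi\ne0}|\mu_H(\xi)|^3\le\frac{p^{3/2}}{d^2}=\sigma^2 .
\ee
Small sets of frequencies are handled by the argument of Tomas \cite{T}.

\medskip

\noindent{\bf Lemma 1.1.} {\it Let $f$ be a function on $H$ and $S\subset\F_p$. Then
\be\label{two}
\sum_{\xi\in S}|\hat f(\xi)|^2\le\Big(1+|S|\frac{\sqrt p}d\Big)\|f\|^2 .
\ee
If $\|f\|\le2$, then also
\be\label{three}
\sum_{\xi\in S}|\hat f(\xi)|^3\ll\max_{\xi\in S}|\hat f(\xi)|+\sigma\frac{|S|}{\sqrt d}.
\ee}

\noindent{\bf Proof.} The Gram matrix of the functions $e_p(\xi x)$, $\xi\in S$, on $H$ has diagonal entries $1$, and its other entries have modulus at most $\sqrt p/d$. Its norm is therefore at most $1+|S|\sqrt p/d$, which is \eqref{two}.

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the values of $|\hat f|$ on $S$. Applied to the first $n$ frequencies, \eqref{two} gives $\lambda_n^2\le4/n+4\sqrt p/d$. Hence
$$
\lambda_n^3\ll\min(\lambda_1^3,n^{-3/2})+(\sqrt p/d)^{3/2}.
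$$
The first term sums to $O(\lambda_1)$, and the second equals $\sigma/\sqrt d$. $\quad\square$

\medskip

For large sets of frequencies we need the Szemer\'edi-Trotter theorem over $\F_p$, due to Lewko \cite{L}. (See also Miao and Xie \cite{MX}.)

\medskip

\noindent{\bf Theorem L.} {\it There is an absolute constant $C_0\ge1$ such that the number of incidences between $m$ points and $n$ lines in $\F_p^2$ is at most
$$
C_0\Big((mn)^{2/3}+m+n+\frac{mn}p\Big).
$$}

Given a trigonometric polynomial $u(x)=\sum_\xi a(\xi)e_p(\xi x)$, let $v$ be the function equal to $u$ on $\F_p^*$ and to $0$ at $0$. For $g\in\F_p^*$ we have
\be\label{B}
v(gx)\overline{v(x)}=\sum_{b\in\F_p}B(g,b)e_p(bx),
\ee
where
$$
B(g,b)=\sum_\xi a(\xi)\overline{a(g\xi-b)}-\frac{|u(0)|^2}p .
$$

\medskip

\noindent{\bf Lemma 1.2.} {\it Suppose that $|a|\le1$ and that $a$ is supported on a set $S$ of size $s\ge\sqrt d$. Then
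$$
\sum_{g\in G}\sum_{b\in\F_p}|B(g,b)|^3\ll s^4L .
$$}

\noindent{\bf Proof.} Let $n(g,b)$ be the number of points of $S\times S$ on the line $y=gx-b$. Then
\be\label{Bn}
n(g,b)\le s,\qquad|B(g,b)|\le n(g,b)+\frac{s^2}p .
\ee
Put $\tau_0=4C_0\max(1,s^2/p)$. For $\tau_0\le\tau\le s$, let $N_\tau$ be the number of pairs with $n(g,b)\ge\tau$. Apply Theorem L to these lines and to $S\times S$. The last two terms contribute at most $\frac12\tau N_\tau$, so that $\tau N_\tau\ll(s^2N_\tau)^{2/3}+s^2$. Thus
$$
N_\tau\ll\frac{s^4}{\tau^3}+\frac{s^2}\tau\ll\frac{s^4}{\tau^3}.
$$
When $n(g,b)\ge\tau_0$ we have $|B(g,b)|\le2n(g,b)$. Summing over dyadic ranges of $\tau$, we see that these pairs contribute $O(s^4L)$.

For the remaining pairs, $|B(g,b)|\le2\tau_0$. If $s^2\le p$, then $\tau_0=O(1)$, and by \eqref{Bn} their contribution is
$$
\ll\sum_{g\in G}\sum_b|B(g,b)|\le2ds^2\le2s^4 .
$$
If $s^2>p$, we apply Parseval's identity to \eqref{B} and extend the sum to all $g\in\F_p^*$. This gives
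$$
\sum_{g\in G}\sum_b|B(g,b)|^2\le\frac1p\sum_{g\ne0}\sum_{x\ne0}|u(gx)|^2|u(x)|^2
=\frac1p\Big(\sum_{x\ne0}|u(x)|^2\Big)^2\le ps^2 .
$$
The contribution is then at most $2\tau_0\,ps^2\ll s^4$. $\quad\square$

\medskip

We call $u$ an {\it atom} if
\be\label{atom}
u(x)=\sum_{\xi\in S}a(\xi)e_p(\xi x)\quad\text{with}\quad|S|\ge\sqrt d,\quad|a(\xi)|\le|S|^{-2/3}.
\ee
The same word is used for the restriction of $u$ to a coset $H$, and $\hat u$ always denotes the transform of this restriction.

\medskip

\noindent{\bf Lemma 1.3.} {\it Every atom $u$ on a coset $H$ satisfies
\be\label{atomsup}
\max_\xi|\hat u(\xi)|\le2\sigma^{2/3}.
\ee
Any three atoms $u_i$ on cosets $H_i$ satisfy
\be\label{atomtri}
|\Lambda(u_1,u_2,u_3)|\ll\sigma^2L^{1/2}.
\ee}

\noindent{\bf Proof.} We have $\hat u(\xi)=\sum_\zeta a(\zeta)\mu_H(\xi-\zeta)$. The term $\zeta=\xi$ is at most $d^{-1/3}\le\sigma^{2/3}$ in modulus. Since $\sum|a(\zeta)|^{3/2}\le1$, H\"older's inequality and \eqref{mu3} bound the sum of the other terms by $\sigma^{2/3}$. This proves \eqref{atomsup}.

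For \eqref{atomtri}, let
$$
\mathcal P=\{{\bf x}\in\F_p^3:x_1+x_2+x_3=0\},\qquad
\mathcal T=\mathcal P\cap(H_1\times H_2\times H_3).
$$
By \eqref{Lambda}, \eqref{mu3} and H\"older's inequality,
\be\label{T}
|\mathcal T|\le(1+\sigma^2)\frac{d^3}p\le\frac{2d^3}p .
\ee
Associate $v_i$ and $B_i$ to $u_i$ as in \eqref{B}, and put
$$
V({\bf x})=v_1(x_1)v_2(x_2)v_3(x_3),\qquad W({\bf x})=\frac1d\sum_{g\in G}V(g{\bf x}).
$$
Both $\mathcal T$ and $\mathcal P$ are invariant under dilation by $G$. In particular $\sum_{\mathcal T}V=\sum_{\mathcal T}W$. We apply the Cauchy-Schwarz inequality and then, by positivity, enlarge $\mathcal T$ to $\mathcal P$:
$$
\begin{aligned}
\Big|\sum_{{\bf x}\in\mathcal T}V({\bf x})\Big|^2
\le|\mathcal T|\sum_{{\bf x}\in\mathcal P}|W({\bf x})|^2
&=\frac{|\mathcal T|}d\sum_{g\in G}\sum_{{\bf x}\in\mathcal P}V(g{\bf x})\overline{V({\bf x})}\\
&=\frac{|\mathcal T|\,p^2}d\sum_{g\in G}\sum_{b\in\F_p}B_1(g,b)B_2(g,b)B_3(g,b).
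\end{aligned}
$$
With the normalization \eqref{atom}, Lemma 1.2 reads $\sum_{g,b}|B_i(g,b)|^3\ll L$. By H\"older's inequality the last double sum is $O(L)$. Using \eqref{T}, we conclude that
$$
|\Lambda(u_1,u_2,u_3)|^2\ll\frac{p^2}{d^6}\cdot\frac{d^3}p\cdot\frac{p^2}d\,L=\sigma^4L .\qquad\square
$$

\section{The trilinear estimate for arbitrary functions.}

We now pass from atoms to general functions and obtain Proposition 2.

\smallskip

For $f$ on a coset $H$, define the norm
\be\label{star}
\|f\|_*=\max_{u\text{ an atom}}|\langle f,u\rangle|
=\max_{|S|\ge\sqrt d}|S|^{-2/3}\sum_{\xi\in S}|\hat f(\xi)| .
\ee
Put $J=\lceil2\log_2p\rceil$ and $R_j=2^j/p$ for $0\le j\le J$. The next lemma is a concrete form of the known fact that a Hilbert space lies halfway between a normed space and its dual. (See \cite{LP}, and \cite{Go} for decompositions of this type in additive combinatorics.)

\medskip

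\noindent{\bf Lemma 2.1.} {\it Every $f$ with $\|f\|\le1$ can be written as $f=\sum_{j=0}^J\phi_j$, where

{\rm(i)} $\|\phi_j\|\le2$,

{\rm(ii)} $\|\phi_j\|_*\le2R_j$,

{\rm(iii)} $\frac12R_j\phi_j$ is a convex combination of atoms.}

\medskip

\noindent{\bf Proof.} Let $M(\phi)=\max\{|\langle\phi,w\rangle|:\|w\|_*\le1\}$ be the dual norm. The set of atoms is compact and is invariant under multiplication by scalars of modulus $1$. By the Hahn-Banach theorem, its convex hull is the unit ball of $M$. So (iii) means that $M(\phi_j)\le2/R_j$.

Let $w_j$ be the point of the closed convex set $\{w:\|w\|_*\le R_j\}$ which minimizes $\|f-w\|$. Then ${\rm Re}\,\langle f-w_j,w-w_j\rangle\le0$ for every $w$ in this set. Maximizing over $w$, we get
$$
R_jM(f-w_j)={\rm Re}\,\langle f-w_j,w_j\rangle .
$$
Consequently
$$
1\ge\|f\|^2=\|w_j\|^2+\|f-w_j\|^2+2R_jM(f-w_j),
$$
and so
\be\label{proj}
\|w_j\|\le1,\qquad M(f-w_j)\le\frac1{2R_j}.
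\ee
Since $\|f\|_*\le p^{1/3}\le R_J$, we have $w_J=f$.

Take $\phi_0=w_0$ and $\phi_j=w_j-w_{j-1}$ for $j\ge1$. Then (i) and (ii) are clear. For $j\ge1$, we write $\phi_j=(f-w_{j-1})-(f-w_j)$, and \eqref{proj} gives (iii). Finally, $w_0(x)=\sum_\xi\frac dp\hat w_0(\xi)e_p(\xi x)$ on $H$, and these coefficients have modulus at most $1$. Hence $\frac12R_0w_0$ is itself an atom, with $S=\F_p$. $\quad\square$

\medskip

\noindent{\bf Proof of Proposition 2.} Decompose $f_1,f_2,f_3$ by Lemma 2.1. For each of the $3(J+1)$ pieces $\phi$, select $\lceil\sqrt d\,\rceil$ frequencies at which $|\hat\phi|$ is largest. Let $S$ be the union of $\Gamma$ and all the selected frequencies. Then $|S|\ll L\sqrt d$, and \eqref{three} gives
\be\label{onS}
\sum_{\xi\in S'}|\hat h(\xi)|^3\ll\max_{\xi\in S'}|\hat h(\xi)|+\sigma L
\qquad(S'\subset S,\ \|h\|\le2).
\ee

Fix one piece $\psi_i$ of each $f_i$, and let $\rho_i\in\{R_0,\ldots,R_J\}$ be its parameter. We claim that
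\be\label{claim}
\bigg|\sum_{\xi\notin S}\hat\psi_1(\xi)\hat\psi_2(\xi)\hat\psi_3(\xi)\bigg|\ll(\sigma L)^{1/3}.
\ee

\smallskip

\noindent{\it Case 1: $\rho_1\rho_2\rho_3\le\sigma$.} By (ii) and \eqref{star}, the $n$-th largest value of $|\hat\psi_i|$ is at most $2\rho_in^{-1/3}$ whenever $n\ge\sqrt d$. Our choice of $S$ therefore gives
$$
\sum_{\xi\notin S}|\hat\psi_i(\xi)|^3\ll\rho_i^3L .
$$
By H\"older's inequality, the left side of \eqref{claim} is $O(\sigma L)$. This suffices, as $\sigma L\le1$.

\smallskip

\noindent{\it Case 2: $\rho_1\rho_2\rho_3>\sigma$.} Here we bound the complete sum and the sum over $S$ separately. By (iii), \eqref{atomtri} and the trilinearity of $\Lambda$,
\be\label{complete}
|\Lambda(\psi_1,\psi_2,\psi_3)|\ll\frac{\sigma^2L^{1/2}}{\rho_1\rho_2\rho_3}\le\sigma L^{1/2}.
\ee
Let $\eta_i=\max|\hat\psi_i|$. Then $\eta_i\le2$ by (i), while (iii) and \eqref{atomsup} give $\eta_i\ll\sigma^{2/3}/\rho_i$. Hence $\eta_1\eta_2\eta_3\ll\sigma$. By H\"older's inequality and \eqref{onS},
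\be\label{partial}
\bigg(\sum_{\xi\in S}|\hat\psi_1\hat\psi_2\hat\psi_3(\xi)|\bigg)^3
\ll\prod_{i=1}^3(\eta_i+\sigma L)\ll\eta_1\eta_2\eta_3+\sigma L\ll\sigma L .
\ee
Now \eqref{claim} follows from \eqref{complete} and \eqref{partial}.

\smallskip

Summing \eqref{claim} over the $O(L^3)$ choices of the pieces, we obtain
$$
\bigg|\sum_{\xi\notin S}\hat f_1\hat f_2\hat f_3(\xi)\bigg|\ll(\sigma L^{10})^{1/3}.
$$
On the other hand, H\"older's inequality and \eqref{onS} with $S'=S\setminus\Gamma$ give
$$
\bigg(\sum_{\xi\in S\setminus\Gamma}|\hat f_1\hat f_2\hat f_3(\xi)|\bigg)^3\ll\max_{\xi\notin\Gamma}|\hat f_1(\xi)|+\sigma L .
$$
Together these prove \eqref{tri}. $\quad\square$

\medskip

\noindent{\bf Remark 2.2.} Proposition 2 is false in general finite fields. Let $q=s^2$, suppose that $\F_s^*\subset G<\F_q^*$, and let each $f_i$ be the positive multiple of $\mathbb I_{\F_s^*}$ of norm $1$. Then $\Lambda(f_1,f_2,f_3)$ has order $q^{5/4}|G|^{-3/2}$, which is unbounded if $|G|=o(q^{5/6})$. For example, take $s=t^{15}$ and $G$ of index $(t^3+1)(t^5+1)/(t+1)$, a divisor of $s+1$. Then $|G|\sim q^{23/30}$, and $\frac34<\frac{23}{30}<\frac56$.

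\section{Three-term progressions in dense subsets.}

Theorem 1 follows from Proposition 2 by Green's method of smoothing with a Bohr set \cite{Gr}. For $h:\F_p\to\mathbb R$ put
$$
T(h)=\frac1{p^2}\sum_{x+y=2z}h(x)h(y)h(z).
$$
We use Roth's theorem \cite{R} in the counting form of Varnavides \cite{V}. The version below follows by applying theirs to the set where $h\ge\delta/2$.

\medskip

\noindent{\bf Theorem RV.} {\it For every $\delta>0$ there is $c_0(\delta)>0$ such that $T(h)\ge c_0(\delta)$ for every odd prime $p$ and every $h:\F_p\to[0,2]$ of mean at least $\delta$.}

\medskip

\noindent{\bf Proof of Theorem 1.} Let $\eta$ be the reciprocal of a large integer, to be chosen in terms of $\delta$. The constant $C=C(\delta)$ is chosen after $\eta$. Since $|G|<p$, a large $C$ in \eqref{main} forces $p$ to be large.

Let $F$ be the transform of $\mathbb I_A$, regarded as a function on $G$, and put $\Gamma=\{\xi:|F(\xi)|>\eta\}$. We may assume $\sqrt p/d\le\eta^2/2$. Then \eqref{two} yields
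\be\label{Gamma}
|\Gamma|\le2\eta^{-2}\le\sqrt d,\qquad\sum_{\xi\in\Gamma}|F(\xi)|^2\le2 .
\ee
Let $Z$ be the number of solutions of $x+y=2z$ in $A$. We apply Proposition 2 to $f_1=f_2=\mathbb I_A$ on $G$ and $f_3=\mathbb I_{-2A}$ on $-2G$. By \eqref{Lambda} and \eqref{main},
\be\label{Z}
\frac p{d^3}Z=\sum_{\xi\in\Gamma}F(\xi)^2F(-2\xi)+O\big(\eta^{1/3}+C^{-1/3}\big).
\ee

Let $Y$ be the set of $y\in\F_p$ such that $\xi y/p$ is within $\eta$ of an integer for all $\xi\in\Gamma$. It is symmetric, and $|Y|\ge\eta^{|\Gamma|}p$ by the pigeonhole principle. The function $\beta(\xi)=|Y|^{-1}\sum_{y\in Y}e_p(\xi y)$ is real. Define
$$
\begin{aligned}
h(x)&=\frac p{d\,|Y|^2}\,\big|\{(a,y,y')\in A\times Y^2:a+y+y'=x\}\big|\\
&=\sum_\xi F(\xi)\beta(\xi)^2e_p(\xi x).
\end{aligned}
$$
This function is non-negative and has mean $|A|/d\ge\delta$. It can only increase if $A$ is replaced by $G$. Hence, for large $p$,
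$$
h(x)\le1+\frac{\sqrt p}d\sum_\xi\beta(\xi)^2=1+\frac{\sqrt p}d\cdot\frac p{|Y|}\le2 .
$$
By Theorem RV,
\be\label{Th}
c_0(\delta)\le T(h)=\sum_\xi F(\xi)^2F(-2\xi)\beta(\xi)^4\beta(2\xi)^2 .
\ee
By the Cauchy-Schwarz inequality and Parseval's identity for $h$, the terms with $\xi\notin\Gamma$ contribute at most $4\eta$. For $\xi\in\Gamma$, both $\beta(\xi)$ and $\beta(2\xi)$ are $1+O(\eta)$. By \eqref{Gamma}, we may therefore remove the factors $\beta$ from the remaining terms at a cost of $O(\eta)$. Comparing \eqref{Z} with \eqref{Th}, we find
$$
\frac p{d^3}Z\ge c_0(\delta)-O\big(\eta^{1/3}+C^{-1/3}\big)\ge\frac12c_0(\delta)
$$
for suitable $\eta$ and $C$. At most $d$ of the solutions are trivial, and $d\le p^{-1/2}\cdot d^3/p$. The theorem follows with $c(\delta)=c_0(\delta)/4$. $\quad\square$

\section{Large multiplicative groups without progressions in extension fields.}

It remains to establish Theorem 3. We first find a group of the size in \eqref{weil} all of whose progressions come from a subfield, and then remove those by iteration. Norm forms were used to build progression-free sets by Lin and Wolf \cite{LW}. For $r=2$ the group below is the cone over an elliptic quadric, and the lemma amounts to the classical fact that this quadric has no three collinear points. (See \cite{E}.)

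\medskip

\noindent{\bf Lemma 4.1.} {\it Let $r,r',p$ be as in Theorem 3, let $s$ be a power of $p$, and put $q=s^{2r}$. Let $H$ be the group of $(s+1)$-th powers in $\F_q^*$. If $a,a+b,\ldots,a+rb\in H$, then $b/a\in\F_{s^{r'}}$.}

\medskip

\noindent{\bf Proof.} Let $N(x)=x^{(q-1)/(s^2-1)}$ be the norm from $\F_q$ to $\F_{s^2}$. Then $x\in H$ if and only if $N(x)^{s-1}=1$, that is, $N(x)\in\F_s^*$.

We may assume $t=b/a\ne0$. Consider the polynomial
$$
P(X)=\prod_{i=1}^r\big(1+t^{s^{2i}}X\big).
$$
For $j=0,1,\ldots,r$ we have $1+jt\in H$, and hence $P(j)=N(1+jt)\in\F_s$. These are $r+1$ distinct points of $\F_s$, and $\deg P=r$. By Lagrange interpolation, $P\in\F_s[X]$. The map $z\mapsto z^s$ therefore permutes the roots of $P$, so that $t^s=t^{s^{2i}}$ for some $1\le i\le r$. Thus $t=t^{s^{2i-1}}$, and the degree of $t$ over $\F_s$ is odd. As it divides $2r$, it divides $r'$. $\quad\square$

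\medskip

Note that $|H|\sim q^{1-1/(2r)}$. For even $r$, the group $H$ has at most $s^{r/2}|H|$ progressions of length $r+1$, while $(|H|/q)^rq|H|\sim s^r|H|$. So the counting statement accompanying \eqref{weil} has exactly the right exponent in general finite fields, for every even $r$.

\medskip

\noindent{\bf Proof of Theorem 3.} Write $r=2^er'$, and put
$$
\ell=2^{e+1},\qquad s_i=p^{\ell^i},\qquad q_i=s_i^{r'}\qquad(i\ge0).
$$
Then $q_{i+1}=q_i^\ell=s_i^{2r}$. We construct groups $G_i<\F_{q_i}^*$ without non-trivial $(r+1)$-progressions, starting from $G_0=\{1\}$.

Suppose $G_i$ is given, and let $H$ be the group of $(s_i+1)$-th powers in $\F_{q_{i+1}}^*$. Then $|H|=(q_i-1)w$, where
$$
w=\frac{q_i+1}{s_i+1}\prod_{j=1}^e\big(q_i^{2^j}+1\big).
$$
Since $p$ and $r'$ are odd, the first factor is an odd integer and each of the others is $\equiv2\pmod4$. Thus $w=2^ew'$ with $w'$ odd. Moreover $q_i^{2^j}+1\equiv2\pmod{q_i-1}$ for all $j\ge0$, so $w'$ is prime to $q_i-1$. Let $G_{i+1}$ be the subgroup of $H$ of order $|G_i|w'$. Comparing orders in the cyclic group $\F_{q_{i+1}}^*$, we get
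\be\label{meet}
G_{i+1}\cap\F_{q_i}^*=G_i .
\ee
If $a,a+b,\ldots,a+rb\in G_{i+1}$, then $t=b/a\in\F_{q_i}$ by Lemma 4.1. By \eqref{meet}, the progression $1,1+t,\ldots,1+rt$ lies in $G_i$. Hence $t=0$, as required.

Let $k_i$ be the index of $G_i$ in $\F_{q_i}^*$. Then $k_{i+1}=2^e(s_i+1)k_i\le\ell s_ik_i$, and so
$$
k_n\le p^{r'}\ell^n\prod_{i<n}s_i\le p^{r'}\ell^n\,p^{\ell^n/(\ell-1)}.
$$
Finally $q_n=p^{r'\ell^n}$, $\;\ell^n\le\log q_n$ and $r'(\ell-1)=2r-r'$. Therefore
$$
k_n\le p^{r'}q_n^{1/(2r-r')}\log q_n ,
$$
which gives \eqref{free}. $\quad\square$

\medskip

\noindent{\bf Remark 4.2.} For any $r\ge5$, choose $e$ with $\frac12\sqrt r<2^e\le\sqrt r$, and let $m$ be the largest multiple of $2^e$ not exceeding $r$. Then $m\ge r-\sqrt r$, and the odd part of $m$ is less than $2\sqrt r$. A group without non-trivial $(m+1)$-progressions has none of length $r+1$. Applying Theorem 3 to $m$, we obtain
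$$
\frac1{2r}\le\epsilon_r\le\frac1{2r-4\sqrt r}
$$
in every characteristic $p>r$.

\begin{thebibliography}{KRSS}

\bibitem[AB]{AB} N. Alon, J. Bourgain, \textit{Additive patterns in multiplicative subgroups}, Geom. Funct. Anal. 24(3), 721-739, (2014).

\bibitem[C]{C} M.-C. Chang, \textit{Arithmetic progressions in multiplicative groups of finite fields}, arXiv:1608.05449, (2016).

\bibitem[CFZ]{CFZ} D. Conlon, J. Fox, Y. Zhao, \textit{A relative Szemer\'edi theorem}, Geom. Funct. Anal. 25, 733-762, (2015).

\bibitem[E]{E} G. L. Ebert, \textit{Partitioning projective geometries into caps}, Canad. J. Math. 37, 1163-1175, (1985).

\bibitem[Go]{Go} W. T. Gowers, \textit{Decompositions, approximate structure, transference, and the Hahn-Banach theorem}, Bull. Lond. Math. Soc. 42, 573-606, (2010).

\bibitem[Gr]{Gr} B. Green, \textit{Roth's theorem in the primes}, Ann. of Math. (2), 161, 1609-1636, (2005).

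\bibitem[GT]{GT} B. Green, T. Tao, \textit{The primes contain arbitrarily long arithmetic progressions}, Ann. of Math. (2), 167, 481-547, (2008).

\bibitem[H]{H} H. H\`an, \textit{The pseudorandomness threshold for the triangle removal lemma and Roth's theorem from discrete Knapp caps}, preprint, (2026). arXiv:2612.35167.

\bibitem[KRSS]{KRSS} Y. Kohayakawa, V. R\"odl, M. Schacht, J. Skokan, \textit{On the triangle removal lemma for subgraphs of sparse pseudorandom graphs}, in An Irregular Mind, Bolyai Soc. Math. Stud. 21, 359-404, (2010).

\bibitem[L]{L} M. Lewko, \textit{A Szemer\'edi-Trotter theorem in arbitrary fields}, preprint, (2026). arXiv:2609.27023.

\bibitem[LW]{LW} Y. Lin, J. Wolf, \textit{On subsets of $\F_q^n$ containing no $k$-term progressions}, European J. Combin. 31, 1398-1403, (2010).

\bibitem[LP]{LP} J.-L. Lions, J. Peetre, \textit{Sur une classe d'espaces d'interpolation}, Publ. Math. IH\'ES 19, 5-68, (1964).

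\bibitem[MX]{MX} C. Miao, R. Xie, \textit{The Szemer\'edi-Trotter estimate in finite field with its applications}, preprint, (2026). arXiv:2609.35190.

\bibitem[R]{R} K. F. Roth, \textit{On certain sets of integers}, J. Lond. Math. Soc. 28, 104-109, (1953).

\bibitem[T]{T} P. A. Tomas, \textit{A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. 81, 477-478, (1975).

\bibitem[V]{V} P. Varnavides, \textit{On certain sets of positive density}, J. Lond. Math. Soc. 34, 358-360, (1959).

\end{thebibliography}
\end{document}
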